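# A direct proof of the Li–Liu–Su–Sun formula for Rankin–Selberg integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Su and Sun proved that the local Rankin–Selberg integral of two principal series of $\mathrm{GL}_n\times\mathrm{GL}_n$ or $\mathrm{GL}_n\times\mathrm{GL}_{n-1}$ equals an integral over an open orbit, up to an explicit product of gamma factors. We prove this by evaluating one double integral in its two orders. In suitable coordinates on the unipotent group, each coordinate contributes one Tate gamma factor. The proof treats every local field and the full range of parameters. It uses neither Godement sections nor any theorem of Rankin–Selberg theory.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a local field with normalized absolute value $|\cdot|$. Let $\psi$ be a nontrivial unitary character of $F$, let $dx$ be the self-dual measure, and put $d^\times x=dx/|x|$. For a character $\omega$ of $F^\times$, define $\operatorname{ex}\omega\in\mathbb R$ by $|\omega(x)|=|x|^{\operatorname{ex}\omega}$.

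In $G_m=\mathrm{GL}_m(F)$, let $B_m$ be the **lower** triangular subgroup, $N_m$ the upper unitriangular subgroup with the product measure, and $K_m$ the standard maximal compact subgroup. Embed $G_{m-1}$ in the upper left corner of $G_m$. Let $w_m$ be the antidiagonal permutation matrix, let $e_m=(0,\dots,0,1)$, and put $\psi_m(u)=\psi(\sum_r u_{r,r+1})$.

For characters $\mu=(\mu_1,\dots,\mu_m)$, the principal series $I_\mu$ consists of the smooth functions on $G_m$ with
$$f(bg)=\prod_i\mu_i(b_{ii})|b_{ii}|^{i-\frac{m+1}2}\,f(g)\qquad(b\in B_m).$$
Its Whittaker functions are the Jacquet integrals
$$W_f(g)=\int_{N_m}f(ug)\overline{\psi_m(u)}\,du,\qquad W'_f(g)=\int_{N_m}f(ug)\psi_m(u)\,du,$$
defined in general by analytic continuation in $\mu$; see (J) below.

Fix $n\ge1$ and $n'\in\{n,n-1\}$. Let $H=G_{n'}$, with any Haar measure. Let $f\in I_\nu$ and $f'\in I_{\nu'}$ be principal series vectors for $G_n$ and $G_{n'}$, and let $\phi$ be a Schwartz function on $F^{1\times n}$. Put
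$$\Theta(h)=\begin{cases}\phi(e_nh)\,|\det h|^s,&n'=n,\\ |\det h|^{s-1/2},&n'=n-1.\end{cases}$$
Define $z_m\in G_m$ by $z_0=\emptyset$, $z_1=1$ and
$$z_m=\begin{pmatrix}w_{m-1}&0\\0&1\end{pmatrix}\begin{pmatrix}{}^tz_{m-2}^{-1}&0\\0&1_2\end{pmatrix}\begin{pmatrix}{}^tz_{m-1}w_{m-1}z_{m-1}&{}^te_{m-1}\\0&1\end{pmatrix}.$$
The Rankin–Selberg integral and the open orbit integral are
$$Z=\int_{N_{n'}\backslash H}W_f(h)W'_{f'}(h)\Theta(h)\,dh,\qquad \Lambda=\int_Hf(z_nh)f'(z_{n-1}h)\Theta(h)\,dh.$$
The first is defined for large $\operatorname{Re}s$, and then by meromorphic continuation.

For $1\le i\le n$ and $1\le j\le n'$, write
$$a_i=\operatorname{ex}\nu_i,\qquad a'_j=\operatorname{ex}\nu'_j,\qquad \omega_{ij}=\nu_i\nu'_j|\cdot|^s,\qquad \sigma_{ij}=a_i+a'_j+\operatorname{Re}s.$$
Abbreviate Tate's factors at $s=0$ by $L(\omega)$, $\varepsilon(\omega)$, $\gamma(\omega)$, so that $\gamma(\omega_{ij})=\gamma(s,\nu_i\nu_j',\psi)$. Put
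$$\mathrm{sgn}=\prod_{j<i,\ i+j\le n}\omega_{ij}(-1),\qquad \Gamma=\mathrm{sgn}\cdot\prod_{i+j\le n}\gamma(\omega_{ij}).$$

**Theorem** ([LLSS, Proposition 1.4 and Theorem 1.6]). *Suppose that*
$$\sigma_{ij}<1\ \text{ for } i+j\le n,\qquad \sigma_{ij}>0\ \text{ for } i+j>n.\tag{1}$$
*Then $\Lambda$ converges absolutely, and $\Lambda=\Gamma Z$.*

As in [LLSS], the right side is the value at $s$ of the meromorphic function $\Gamma Z$. The proof shows that $Z$ continues to the strip (1) and that $\Gamma Z$ is holomorphic there. For $n=1$ the two integrals are the same constant or the same Tate integral, so we assume $n\ge2$.

### 1.2. Previous work and what is new

To my knowledge, the only previous proof is that of Li, Liu, Su and Sun. It is an induction that alternates between the cases $n'=n-1$ and $n'=n$. It uses:

- two kinds of Godement sections, and Jacquet's theorem that such sections span the principal series [J2];
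- two recurrences for $\Lambda$, and two recurrences for $Z$ due to Ishii and Miyazaki [IM];
- the continuation and functional equation of Rankin–Selberg integrals, with the gamma factor identified as a product of Tate factors [JPSS, J2];
- a further induction to match the gamma factors and signs.

The recent analogues for Jacquet–Shalika integrals [JLST] and Bump–Friedberg integrals [JLS] obtain their functional equations in the course of the proof. They still proceed by induction with Godement sections.

The theorem is not new here; the proof is. It uses none of the four ingredients above. Formula (6) gives an explicit expression for $\Lambda$ as its base point moves through $N_n$, and the identity then follows from Fubini's theorem on an open set of parameters (§3). We pass to all parameters by analytic continuation (§4). The convergence statements are proved directly in §§5–6.

Two classical constructions are used. The coordinates of Lemma 2 are Lusztig's [Lu, BFZ]. Over $\mathbb R$, Mellin transforms of Whittaker vectors in these coordinates are known to give products of gamma functions; see [KK]. The minors of Lemma 1 appear in work on Shintani functions [MS] and symmetry breaking operators [DF].

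### 1.3. Results used

Besides the Iwasawa decomposition and basic analysis, we use three facts.

**(T) Tate's local functional equation** [Ta]. For a Schwartz function $\alpha$ on $F$, put $\check\alpha(x)=\int\alpha(\xi)\overline{\psi(\xi x)}\,d\xi$. If $0<\operatorname{ex}\omega<1$, then
$$\int\alpha(\xi)\,\omega(\xi)^{-1}d\xi=\gamma(\omega)\int\check\alpha(t)\,\omega(t)\,d^\times t.$$
Here $\gamma(\omega)=\varepsilon(\omega)L(\omega^{-1}|\cdot|)/L(\omega)$. Under twisting by $|\cdot|^z$, the functions $\varepsilon^{\pm1}$ and $1/L$ are entire in $z$. Also, $L(\omega)$ is finite when $\operatorname{ex}\omega>0$.

**(J) The Jacquet integral** ([J1], [CS, §2], [Wa, Theorem 15.4.1]). Call $\mu$ *dominant* if $\operatorname{ex}\mu_1<\dots<\operatorname{ex}\mu_m$. For dominant $\mu$, the Jacquet integral converges absolutely. If each $\mu_i$ is twisted by $|\cdot|^{\lambda_i}$ while $f|_{K_m}$ is kept fixed, then $W_f(g)$ extends to an entire function of $\lambda$. For every $\lambda$, the map $f\mapsto W_f(1)$ is a continuous Whittaker functional.

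This is the fact that defines $W_f$. When $f|_{N_m}$ has compact support, $W_f(1)$ is given by the integral for every $\mu$, so our normalization is that of [LLSS].

**(B) Bochner's tube theorem** [Hö, Theorem 2.5.10]. If $U\subset\mathbb R^d$ is open and connected, every holomorphic function on the tube $U+i\mathbb R^d$ extends holomorphically to the convex hull of the tube.

## 2. Moving the base point

Put $\Psi=f'\Theta$. In both cases $n'=n$ and $n'=n-1$, we have
$$f(bg)=\chi(b)f(g)\quad(b\in B_n),\qquad \Psi(ch)=\eta(c)\Psi(h)\quad(c\in B_{n-1}),$$
where
$$\chi(b)=\prod_{i\le n}\nu_i(b_{ii})|b_{ii}|^{i-\frac{n+1}2},\qquad \eta(c)=\prod_{j<n}\nu'_j(c_{jj})|c_{jj}|^{s+j-\frac{n+1}2}.$$
For $g\in G_n$, set
$$\Lambda_g=\int_Hf(gh)\Psi(h)\,dh.$$
The substitution $h\mapsto ch$ gives
$$\Lambda_{bgc^{-1}}=\chi(b)\eta(c)\Lambda_g,\tag{2}$$
and one side converges absolutely if and only if the other does. The substitution $h\mapsto z_{n-1}^{-1}h$ preserves $\Theta$, so $\Lambda=\Lambda_{y_n}$ with $y_n=z_nz_{n-1}^{-1}$.

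Let $D_{k,l}(g)$ be the minor with rows $1,\dots,k$ and columns $l+1,\dots,l+k$, with $D_{0,l}=1$. Put
$$A_k=D_{k,n-k},\qquad C_k=D_{k,n-1-k},\qquad p_i=\frac{A_i}{C_{i-1}}\ \ (i\le n),\qquad q_j=\frac{A_{n-j}}{C_{n-j}}\ \ (j<n).$$
Let $O_n\subset G_n$ be the open set on which all $A_k$ and $C_k$ are nonzero.

**Lemma 1.** *The group $B_n\times B_{n-1}$ acts simply transitively on $O_n$ by $g\mapsto bgc^{-1}$, and*
$$p_i(bgc^{-1})=b_{ii}\,p_i(g),\qquad q_j(bgc^{-1})=c_{jj}\,q_j(g).\tag{3}$$

*Proof.* Each of the minors $A_k$, $C_k$ is multiplied by $b_{ii}$ for each of its rows $i$, and by $c_{jj}^{-1}$ for each of its columns $j<n$. This proves (3) and shows that $O_n$ is stable.

Let $g\in O_n$ and write $w=w_{n-1}$. Since all $C_k(g)\neq0$, Gaussian elimination puts the upper left block of $g$ in $B_{n-1}wB_{n-1}$. Clearing the last row, we can therefore move $g$ to $\left(\begin{smallmatrix}w&x\\0&1\end{smallmatrix}\right)$. Here $x_k=\pm A_k\ne0$, so diagonal matrices move $x$ to ${}^t(1,\dots,1)$ while keeping $w$. This proves transitivity.

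If $(b,c)$ fixes this last matrix, then $c$ is unipotent by (3), and the upper left block shows that $wcw$ is lower triangular. Hence $c=1$ and $b=1$. ∎

**Lemma 2.** *There are coordinates $t_{ij}\in F^\times$ $(i,j\ge1,\ i+j\le n)$, ranging independently, on an open subset of full measure in $N_n$, such that $u=u(t)$ satisfies*
$$u_{r,r+1}=\sum_{i+j=r+1}t_{ij},\qquad D_{k,l}(u)=\prod_{i\le k,\ j\le l}t_{ij},\qquad du=\prod_{i+j\le n}|t_{ij}|^{n-i-j}\,dt_{ij}.\tag{4}$$

*Proof.* Suppose that the first row of $u$ has no zero entry, and put $t_{1j}=u_{1,j+1}/u_{1j}$. Simultaneously for all $j$, subtract $t_{1j}$ times column $j$ from column $j+1$. The result is $\operatorname{diag}(1,u')$ with $u'\in N_{n-1}$. For a fixed first row, $u'$ is a right translate of the lower right block of $u$. Hence
$$u_{r,r+1}=t_{1r}+u'_{r-1,r},\qquad du=\prod_j|t_{1j}|^{n-1-j}dt_{1j}\cdot du',$$
where $u'_{0,1}=0$. Performing the same operations inside the minor $D_{k,l}$ gives
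$$D_{k,l}(u)=t_{11}\cdots t_{1l}\,D_{k-1,l}(u').$$
Now repeat with $u'$, calling its $(i,j)$ coordinate $t_{i+1,j}$. ∎

**Lemma 3.** *Let $\epsilon_{ij}=-1$ for $j<i$ and $\epsilon_{ij}=1$ otherwise. Then $y_n$ and $u(\epsilon)$ have the same minors $A_k$ and $C_k$. In particular, $y_n\in O_n$.*

*Proof.* With $w=w_{n-1}$, the definition of $z_n$ reads
$$y_n=\begin{pmatrix}w\,{}^ty_{n-1}\,w&w\,{}^te_{n-1}\\0&1\end{pmatrix},\qquad\text{whence}\qquad y_n=1_n+\sum_{i<j,\ \ i+j\in\{n,n+1\}}E_{ij},$$
where the $E_{ij}$ are the matrix units. The central block of $y_n$ of size $n-2$ is $y_{n-2}$.

Let $k,l\ge1$ with $k+l\in\{n-1,n\}$. The top right entry of the minor $D_{k,l}(y_n)$ is $1$. Within the minor, it is the only nonzero entry of its column if $k+l=n$, and of its row if $k+l=n-1$. Thus
$$D_{k,l}(y_n)=(-1)^{k-1}D_{k-1,l-1}(y_{n-2}).$$
The product $\prod_{i\le k,\,j\le l}\epsilon_{ij}$ satisfies the same recursion, and both quantities equal $1$ when $kl=0$. ∎

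For example, when $n=3$,
$$u(t)=\begin{pmatrix}1&t_{11}&t_{11}t_{12}\\0&1&t_{12}+t_{21}\\0&0&1\end{pmatrix},\qquad y_3=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix}=u(\epsilon).$$

By (4), $p_i(u(t))=\prod_jt_{ij}$ and $q_j(u(t))=\prod_it_{ij}$. Lemmas 1 and 3 therefore give
$$u(t)=b\,y_n\,c^{-1}\qquad\text{with}\qquad b_{ii}=\prod_j\epsilon_{ij}t_{ij},\quad c_{jj}=\prod_i\epsilon_{ij}t_{ij}.\tag{5}$$
So $\chi(b)\eta(c)=\mathrm{sgn}\cdot\prod\omega_{ij}(t_{ij})|t_{ij}|^{i+j-n-1}$. Combining this with (2) and (4), we obtain the key formula, valid whenever $\Lambda$ converges absolutely:
$$\boxed{\ \Lambda_u\,du=\mathrm{sgn}\cdot\Lambda\cdot\prod_{i+j\le n}\omega_{ij}(t_{ij})\,d^\times t_{ij}.\ }\tag{6}$$
The same formula holds with $f$, $\Psi$ and all characters replaced by their absolute values.

## 3. The identity on an open set of parameters

We let the characters vary. Twist $(\nu,\nu')$ by the powers of $|\cdot|$ with exponents $\lambda\in\mathbb C^{n+n'}$, keeping $f|_{K_n}$, $f'|_{K_{n'}}$ and $\phi$ fixed. In the space of pairs $(s,\lambda)$, consider the convex open tubes
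$$\Omega=\{\text{(1) holds}\},\qquad \mathcal D=\{\nu\text{ and }\nu'\text{ are dominant, and }\sigma_{11}>0\}.$$
The next two statements are proved in §§5–6, independently of §§3–4.

**Proposition A.** *On $\Omega$, the integral $\Lambda$ converges absolutely and is holomorphic.*

**Proposition B.** *The integral $Z$ converges absolutely and is holomorphic on $\mathcal D$, where*
$$Z=\int_HW_f(h)\Psi(h)\,dh\tag{7}$$
*with absolute convergence. For each bounded open $V\subset\mathbb C^{n+n'}$, the integral $Z$ also converges absolutely and is holomorphic on $\{\operatorname{Re}s>c\}\times V$, once $c$ is large.*

To motivate the argument, note that (7) formally gives $Z=\int_{N_n}\Lambda_u\overline{\psi_n(u)}\,du$. Since $\psi_n(u)=\prod\psi(t_{ij})$, formula (6) turns this into $\mathrm{sgn}\cdot\Lambda$ times a product of Gauss integrals. These do not converge absolutely, so we first average $\psi_n$ over its conjugates by the diagonal torus.

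**Lemma 4.** *Let $\alpha\in C_c^\infty(F^\times)$, and let $\omega_1,\dots,\omega_r$ be characters with $\operatorname{ex}\omega_i>0$ and $\sum\operatorname{ex}\omega_i<1$. Then, with absolute convergence,*
$$\int\check\alpha(t_1+\dots+t_r)\prod_i\omega_i(t_i)\,d^\times t_i=\prod_i\gamma(\omega_i)^{-1}\int\alpha(\xi)\,(\omega_1\cdots\omega_r)(\xi)^{-1}\,d\xi.$$

*Proof.* For $a,b>0$ with $a+b<1$, the additive convolution of $|x|^{a-1}$ and $|x|^{b-1}$ is $|x|^{a+b-1}$ times the finite constant $\int|t|^{a-1}|1-t|^{b-1}dt$. This gives absolute convergence. Applying (T) to $\xi\mapsto\alpha(\xi)\overline{\psi(\xi x)}$ gives
$$\int\check\alpha(x+t)\,\omega_i(t)\,d^\times t=\gamma(\omega_i)^{-1}\,(\alpha\omega_i^{-1})^\vee(x).$$
Since $\alpha\omega_i^{-1}$ is again in $C_c^\infty(F^\times)$, we can apply this $r$ times. ∎

**Proposition 5.** *If $\nu,\nu'$ are dominant and $0<\sigma_{ij}<1/n$ for all $i,j$, then $\Lambda=\Gamma Z$.*

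These conditions define a nonempty open subset of $\Omega\cap\mathcal D$.

*Proof.* For $1\le r<n$, put
$$\theta_r=\prod_{i+j=r+1}\omega_{ij}=\prod_{i\le r}\omega_{ii}.$$
Choose $\alpha_r\in C_c^\infty(F^\times)$ with $\int\alpha_r(\xi)\theta_r(\xi)^{-1}d\xi=1$. Put $\Phi(u)=\prod_r\check\alpha_r(u_{r,r+1})$, and consider
$$I=\int_{N_n}\int_H\Phi(u)\,f(uh)\,\Psi(h)\,dh\,du.$$

*Integrating first over $H$.* By (4), (6) and Lemma 4,
$$I=\mathrm{sgn}\cdot\Lambda\cdot\prod_{r<n}\int\check\alpha_r\Big(\sum_{i+j=r+1}t_{ij}\Big)\prod_{i+j=r+1}\omega_{ij}(t_{ij})\,d^\times t_{ij}=\Gamma^{-1}\Lambda.$$
The same computation with absolute values, together with Proposition A, shows that $I$ converges absolutely.

*Integrating first over $N_n$.* For $\xi\in(F^\times)^{n-1}$, put $\alpha(\xi)=\prod\alpha_r(\xi_r)$. Let $\tau=\tau(\xi)\in B_{n-1}$ be the diagonal matrix with entries $\tau_i=\xi_i\cdots\xi_{n-1}$. Then
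$$\Phi(u)=\int\alpha(\xi)\,\overline{\psi_n(\tau u\tau^{-1})}\,d\xi.$$
Conjugation by $\tau$ multiplies $du$ by $\delta_n(\tau)=\prod_i|\tau_i|^{n+1-2i}$. Since the Jacquet integral converges absolutely,
$$\int_{N_n}\Phi(u)f(uh)\,du=\int\alpha(\xi)\,(\delta_n\chi)(\tau)^{-1}\,W_f(\tau h)\,d\xi.$$
Multiply by $\Psi(h)$, integrate over $H$, and substitute $h\mapsto\tau^{-1}h$. Fubini's theorem applies because (7) converges absolutely and $\alpha$ has compact support. We get
$$I=Z\int\alpha(\xi)\,(\delta_n\chi\eta)(\tau)^{-1}\,d\xi.$$
Finally, $(\delta_n\chi\eta)(\tau)=\prod_{i<n}\omega_{ii}(\tau_i)=\prod_r\theta_r(\xi_r)$. Hence $I=Z$. ∎

## 4. Proof of the theorem

Put $L=\prod_{i,j}L(\omega_{ij})$. By (T), the function $1/L$ is entire, and
$$\Gamma L=\mathrm{sgn}\cdot\prod_{i+j\le n}\varepsilon(\omega_{ij})L(\omega_{ij}^{-1}|\cdot|)\prod_{i+j>n}L(\omega_{ij})$$
is holomorphic and nowhere zero on $\Omega$. Thus $Z/L$ is holomorphic on $\mathcal D$, and $\Lambda/(\Gamma L)$ is holomorphic on $\Omega$. By Proposition 5 and the identity theorem, they agree on the convex set $\Omega\cap\mathcal D$. By (B), they extend to a single holomorphic function $E$ on the convex hull $\mathcal T$ of $\Omega\cup\mathcal D$.

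The given characters correspond to a point $(s_0,0)\in\Omega$. It remains to check that $E(s,0)$ is the continuation in $s$ of $Z/L$ for these characters.

Choose $(s_1,\lambda_1)\in\mathcal D$. The open convex tube $\mathcal T$ contains the ray $(s_1+\mathbb R_{\ge0},\lambda_1)$, so it is stable under increasing $\operatorname{Re}s$. It also contains the segment from $(s_0,0)$ to $(s_1,\lambda_1)$. Therefore it contains a set $\{\operatorname{Re}s>c\}\times V$, where $V$ is a bounded convex open neighbourhood of the segment $[0,\lambda_1]$.

For large $c$, Proposition B shows that $Z/L$ is holomorphic on this set. The set is connected and meets $\mathcal D$, so $E=Z/L$ throughout it.

The slice of $\mathcal T$ at $\lambda=0$ is a right half-plane or all of $\mathbb C$, and it contains the strip (1). We have shown that $LE$ is the meromorphic continuation of $Z$ to this slice. On the strip, $\Gamma Z=(\Gamma L)E=\Lambda$. ∎

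## 5. Proof of Proposition A

For fixed $h$, the integrand of $\Lambda$ is a constant times the exponential of a linear form in $(s,\lambda)$ with real coefficients. Its modulus is thus a convex function of $\operatorname{Re}(s,\lambda)$, and on a cube it is bounded by the sum of its values at the vertices. So holomorphy follows once we prove absolute convergence at each point of $\Omega$. Assume (1).

**Step 1: a product of minors is locally integrable.** Put $R_0=1$ and, for $1\le k<n$,
$$S_k=R_{k-1}\,|A_k|^{-\sigma_{k,n-k}},\qquad R_k=S_k\,|C_k|^{\sigma_{k+1,n-k}-1}.$$
We show in turn that $R_0,S_1,R_1,S_2,\dots$ are locally integrable on the space of $n\times n$ matrices.

The function $S_k$ depends only on the $k\times k$ block $X$ with determinant $A_k$. The function $R_k$ depends only on the block $Y$ with determinant $C_k$ and on the first $k$ entries $v$ of the last column. Write $X=b\kappa$ in the first case and $Y=\kappa c$ in the second, with $b,c\in B_k$ and $\kappa\in K_k$. Index the rows and columns of $c$ by $n-k,\dots,n-1$. Up to constants, the additive measures are
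$$dX=\prod_i|b_{ii}|^{k-i}\,db\,d\kappa,\qquad dY=\prod_j|c_{jj}|^{j-n+k}\,dc\,d\kappa,$$
where $db$ and $dc$ are additive measures on triangular matrices.

Row $i$ occurs in $A_l$ and $C_l$ for $l\ge i$. Column $j<n$ occurs in $C_l$ for $l\ge n-j$, and in $A_l$ for $l>n-j$. Since $\sigma_{l+1,j}-\sigma_{l,j}=a_{l+1}-a_l$, the exponents telescope. The exponent of $|b_{ii}|$ in $S_k(b\kappa)$ is $-\sigma_{i,n-k}-(k-i)$. The exponent of $|c_{jj}|$ in $R_k(\kappa c,v)$ is $\sigma_{k+1,j}-1-(j-n+k)$. Hence
$$S_k\,dX=\Big(\prod_{i\le k}|b_{ii}|^{-\sigma_{i,n-k}}\,db\Big)\cdot S_k(\kappa)\,d\kappa,$$
$$R_k\,dY\,dv=\Big(\prod_{j=n-k}^{n-1}|c_{jj}|^{\sigma_{k+1,j}-1}\,dc\Big)\cdot R_k(\kappa,v)\,d\kappa\,dv.$$

By (1), all exponents in the parentheses exceed $-1$, so these factors are integrable over bounded sets. It therefore suffices to check local integrability where $X$, respectively $Y$, is invertible. There the function is its predecessor in the list times a continuous function. This completes Step 1.

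**Step 2: the case $n'=n-1$.** Choose nonnegative $\varphi\in C_c(G_n)$ and $\varphi'\in C_c(G_{n-1})$ that are positive on $K_n$ and $K_{n-1}$. With right Haar measures,
$$|f(g)|\ll\int_{B_n}\varphi(bg)\,|\chi(b)|^{-1}d_rb,\qquad |\Psi(h)|\ll\int_{B_{n-1}}\varphi'(ch)\,|\eta(c)|^{-1}d_rc.$$
Indeed, the right sides are positive and continuous, and they transform like the left sides. Hence
$$\int_H|f(y_nh)\Psi(h)|\,dh\ll\int_H\varphi'(h)\iint\varphi(by_nc^{-1}h)\,|\chi(b)\eta(c)|^{-1}\,d_rb\,d_rc\,dh.$$

By Lemma 1, $g=by_nc^{-1}$ identifies $B_n\times B_{n-1}$ with $O_n$. By invariance, the Haar measure $dg$ corresponds to a left Haar measure $d_lb\,d_lc$. On $B_m$ we have $d_rb=\prod_i|b_{ii}|^{2i-m-1}d_lb$. Also $|b_{ii}|=|p_i(g)|$ and $|c_{jj}|=|q_j(g)|$, by (3) and Lemma 3. The inner double integral is thus a constant times
$$\int_{G_n}\varphi(gh)\prod_{i\le n}|p_i(g)|^{-a_i+i-\frac{n+1}2}\prod_{j<n}|q_j(g)|^{1-\operatorname{Re}s-a'_j+j-\frac{n+1}2}\,dg.$$
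By the definitions of $p_i$ and $q_j$, the two products together equal $R_{n-1}(g)$ times a power of $|\det g|$. By Step 1, this integral is bounded for $h$ in the support of $\varphi'$.

So $\Lambda$ converges absolutely. By (2), so does $\Lambda_g$ for every $g\in O_n$.

**Step 3: the case $n'=n$.** For sufficiently negative $a_0$, the characters $\tilde\nu=(|\cdot|^{a_0},|\cdot|^{a_1},\dots,|\cdot|^{a_n})$ and $\nu'$ satisfy (1) for $G_{n+1}\times G_n$. Let $\tilde f\in I_{\tilde\nu}$ equal $1$ on $K_{n+1}$. Then
$$|\phi(v)f(g)|\,|\det g|^{1/2}\ll\tilde f\begin{pmatrix}v&1\\g&0\end{pmatrix}\qquad(v\in F^{1\times n},\ g\in G_n).$$
Indeed, both sides transform in the same way under $g\mapsto bg$, so we may take $g\in K_n$. The matrix on the right and its inverse then have size $O(1+\|v\|)$. So the right side is bounded below by a constant times a power of $1+\|v\|$, while $\phi$ decreases rapidly.

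Taking $v=e_nh$ and $g=y_nh$ gives
$$|f(y_nh)\Psi(h)|\ll\tilde f(\tilde yh)\,|f'(h)|\,|\det h|^{\operatorname{Re}s-1/2},\qquad \tilde y=\begin{pmatrix}e_n&1\\y_n&0\end{pmatrix}.$$
We have $A_k(\tilde y)=\pm A_{k-1}(y_n)$ and $C_k(\tilde y)=\pm C_{k-1}(y_n)$. Hence $\tilde y\in O_{n+1}$, and Step 2 applies. ∎

## 6. Proof of Proposition B

This follows from the usual estimate for Whittaker functions. We include its proof because we need uniformity in $\lambda$.

Let $\lambda$ range over a compact set. For a diagonal matrix $\tau$, put $\|\tau\|=\max_i|\tau_i|^{\pm1}$. We claim that there is an exponent $e$ such that, for every $\ell$,
$$|W_f(\tau\kappa)|\ll_\ell\|\tau\|^e\prod_{r<n}(1+|\tau_r/\tau_{r+1}|)^{-\ell}\qquad(\kappa\in K_n).\tag{8}$$
We also claim that $\|\tau\|^e$ can be replaced by $\delta_n(\tau)^{1/2}\prod|\tau_i|^{a_i}$ if $\nu$ is dominant throughout the compact set. In that case, the bound without the decay factor follows from
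$$\int_{N_n}|f(u\tau\kappa)|\,du\ll\delta_n(\tau)^{1/2}\prod_i|\tau_i|^{a_i}\cdot\sup_{K_n}|f|.\tag{9}$$
This is obtained by conjugating $u$ by $\tau$, and it is uniform by the convexity argument at the start of §5.

To prove the claims we absorb $\kappa$ into $f$. Write $\tau f$ for the right translate of $f$.

*Archimedean $F$.* By (J) and the Banach–Steinhaus theorem, $|W_f(1)|$ is bounded, uniformly in $\lambda$, by a constant times some $C^k$ norm of $f|_{K_n}$. Translation by $\tau$ multiplies this norm by at most $O(\|\tau\|^e)$, with $e$ independent of $f$. This gives (8) for $\ell=0$. Next, differentiating $f$ along $xE_{r,r+1}$ multiplies $W_f(\tau)$ by $d\psi(x\tau_r/\tau_{r+1})$, where $d\psi$ is the differential of $\psi$. Applying the bounds for $\ell=0$ to derivatives of $f$ gives the decay factor in both claims.

*Non-archimedean $F$.* The vector $f$ is fixed by a congruence subgroup $U$ independent of $\lambda$. Invariance under $U\cap N_n$ forces $W_f(\tau)=0$ unless all $|\tau_r/\tau_{r+1}|$ are below a fixed bound. This gives the decay factor in both claims. Choose a principal congruence subgroup $U'$ such that $\psi_n$ is trivial on $U'\cap N_n$ and $\tau^{-1}(U'\cap B_n)\tau\subset U$ for all $\tau$ satisfying that bound. Since $U'=(U'\cap N_n)(U'\cap B_n)$, we have $W_f(\tau)=W_{f_1}(1)$, where $f_1$ is the $U'$-average of $\tau f$. The $U'$-fixed functions on $K_n$ form a finite-dimensional space, so (J) gives
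$$|W_f(\tau)|\ll\sup_{K_n}|f_1|\le\sup_{K_n}|\tau f|\ll\|\tau\|^e.$$

This proves the claims. The same estimates hold for $f'$.

On $N_{n'}\backslash H$, write $h=\tau\kappa$, so that $dh$ is a constant times $\delta_{n'}(\tau)^{-1}d^\times\tau\,d\kappa$. Use the variables $\xi_r=\tau_r/\tau_{r+1}$ for $1\le r\le n'$, with $\tau_{n'+1}=1$. The integrand of $Z$ decreases rapidly in every $\xi_r$: this comes from $W_f$ when $r<n$, and from $\phi$ when $r=n=n'$. Since $|\det\tau|^s=\prod_r|\xi_r|^{rs}$, estimate (8) gives locally dominated convergence for $\lambda\in V$ and $\operatorname{Re}s$ large. Holomorphy follows from (J).

On $\mathcal D$, use the dominant form of (8) for $f$, and (9) for $f'$. The modulus characters cancel; for $n'=n-1$ this uses $\delta_n(\tau)=\delta_{n-1}(\tau)|\det\tau|$. We obtain, locally uniformly,
$$\int_{N_{n'}\backslash H}|W_f(h)\Theta(h)|\int_{N_{n'}}|f'(uh)|\,du\,dh\ \ll\ \prod_{r\le n'}\int_{F^\times}\frac{|\xi|^{\sigma_{11}+\dots+\sigma_{rr}}}{(1+|\xi|)^{\ell}}\,d^\times\xi.$$
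This is finite for large $\ell$, because $\sigma_{ii}\ge\sigma_{11}>0$. Hence $Z$ converges absolutely and is holomorphic on $\mathcal D$. The left side equals $\int_H|W_f\Psi|$. Inserting the Jacquet integral for $W'_{f'}$ and using $W_f(uh)=\psi_{n'}(u)W_f(h)$ now gives (7). ∎
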